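\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\proj}{pr}
\def\d{{\rm d}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\fin}{\hfill$\square$\medskip}
\begin{document}

\title{Exact Lagrangian formulas for the physical degree of freedom count in field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closed formula for the number of physical degrees of freedom of a local Lagrangian field theory. It expresses the rank of the symplectic structure on the constraint surface, on which D\'iaz and Montesinos base their count, through two Jacobian matrices of the field equations. It holds on any background and for any order of the Lagrangian, and it uses no gauge transformations or reducibility relations. For a first-order Lagrangian with $N$ fields in $n$ dimensions, derivatives of order $O(nN^2)$ suffice. The known formula $N-\frac12(l+g+e)$ is shown to give a negative number for a Lorentz-invariant theory with irreducible gauge symmetry, and is proved with a corrected $e$. We give conditions under which the count is exact for the nonlinear theory, and under which perturbations of one solution bound it from below. We also prove the covariant formula conjectured by Kaparulin, Lyakhovich, and Sharapov for variable coefficients and for nonlinear equations without ineffective constraints. For reducible systems it had been established for linear equations with constant coefficients.
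\end{abstract}

\maketitle

\section{Introduction}

The physical degrees of freedom of a field theory can be counted in three ways. Dirac's formalism\cite{Dirac} classifies the Hamiltonian constraints. Einstein's method\cite{Einstein,Seiler} counts the free Taylor coefficients of a solution. The Lagrangian method, which builds on Refs.~\onlinecite{Gotay,HTZ}, is due to D\'iaz, Higuita, and Montesinos\cite{DHM} for particles and to D\'iaz and Montesinos\cite{DM} for fields. For a first-order Lagrangian with $N$ fields, their count is
\begin{equation}\label{old}
\tfrac12\Rank\iota^*\Omega=N-\tfrac12(l+g+e).
\end{equation}
Here $\iota^*\Omega$ is the symplectic structure restricted to the surface of the $l$ Lagrangian constraints, $g$ is the number of gauge parameters, and $e$ counts these parameters together with their time derivatives in the gauge transformations.

The constraint algorithm behind (\ref{old}) has since been refined,\cite{Heidari,Errasti} and the formula has been extended to non-Lagrangian linear ordinary differential equations.\cite{Pajer} For fields, however, (\ref{old}) is carried over from mechanics. The matrices whose ranks it involves contain noncommuting spatial differential operators, and these also obstruct Dirac's algorithm.\cite{DAmbrosio} Einstein's method applies to nonlinear equations after their completion to involution.\cite{Seiler,Heisenberg} Kaparulin, Lyakhovich, and Sharapov\cite{KLS} (KLS) expressed its outcome through the orders of the equations, identities, and gauge generators; for reducible systems their formula was left as a conjecture. It was proved for linear equations with constant coefficients, under additional hypotheses in Ref.~\onlinecite{LP} and in general in Ref.~\onlinecite{LPS}. The latter work also gives a closed formula in terms of minors of the symbol. These results cannot be applied point by point to variable coefficients, as Sec.~\ref{exC} illustrates.

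In this paper we obtain exact formulas without the restriction to constant coefficients. Theorems 1 and 2 give a closed formula for $\Rank\iota^*\Omega$ and reduce it to ordinary matrices of explicit size. They also show how $e$ must be defined for (\ref{old}) to be true; with the definition recalled above it is false. Theorems 3 and 4 relate this count to the nonlinear constraint surface. Theorem 5 compares it with Einstein's count and proves the KLS formula.

Several of our tools come from elsewhere. Reduced bases and their duality are due to Forney\cite{Forney} for polynomial matrices, where the corrected form of (\ref{old}) amounts to the index sum theorem.\cite{DDM} Residue pairings were used in that setting by Fuhrmann,\cite{Fuhrmann} and ranks of expanded matrices were used for Dieudonn\'e determinants by Oki.\cite{Oki} Inverses of spatial operators appear in the Dirac reduction of Ref.~\onlinecite{DKV}, in one space dimension. The description of observables by a torsion module is known from control theory\cite{Pommaret} and underlies Ref.~\onlinecite{LPS}. Generic changes of the time direction go back to Kolchin.\cite{Kolchin}

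The general theory occupies Sec.~\ref{sec2}. Section~\ref{sec3} gives the counterexample to (\ref{old}) and three further examples, and Sec.~\ref{sec4} discusses the scope of the results. Two toy models in Appendix~\ref{appA} show why the nonlinear theorems need their hypotheses. Two lemmas are proved in Appendix~\ref{appB}.

\section{The Lagrangian count}\label{sec2}

Let $\mathcal L$ depend on coordinates $(x^\mu)=(x^0,x^a)$, $a=1,\dots,n-1$, on $N$ fields $\phi^A$, and on finitely many derivatives $\phi^A_\alpha$. Fix $s\ge1$ such that the Euler--Lagrange expressions $E_A$ contain at most $s$ time derivatives. For a first-order Lagrangian we take $s=2$, and the main formula to be proved reads
\begin{equation}\label{main2}
\tfrac12\Rank\iota^*\Omega=
\tfrac12\rk\frac{\partial(E,\dot E,\dots,\partial_0^{2N-1}E)}{\partial(\ddot\phi,\dots,\partial_0^{2N+1}\phi)}
-\rk\frac{\partial(E,\dot E,\dots,\partial_0^{N-2}E)}{\partial(\phi,\dots,\partial_0^{N}\phi)} .
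\end{equation}
The entries of these Jacobians are spatial differential operators. We first explain where they are evaluated and what their rank is.

\subsection{Backgrounds and ranks}\label{IIA}

Let $\mathcal A$ be an algebra of smooth functions of the $x^\mu$ and $\phi^A_\alpha$, each depending on finitely many variables, that contains $\mathcal L$ and the polynomials and is closed under partial derivatives. Let $I\subset\mathcal A$ be the ideal generated by the $E_A$ and their total derivatives. A {\it background} is a homomorphism of real algebras $\pi:\mathcal A\to K$, where $K$ is a field with $n$ commuting derivations, such that $\pi$ commutes with the total derivatives $\partial_\mu$ and $\pi(I)=0$. There are two main cases.

(i) An analytic solution of an analytic theory is a background, with $K$ the field of meromorphic functions on its connected domain.

(ii) A {\it branch} is a minimal prime ideal $\mathfrak p\supset I$. It is stable under the $\partial_\mu$ and describes an irreducible component of the set of solutions. Its {\it generic point} is the background for which $K$ is the field of fractions of $\mathcal A/\mathfrak p$. Computing there means computing with weak equalities.

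Let $D=K[\partial_0,\dots,\partial_{n-1}]$ be the ring of differential operators. The linearization of $f\in\mathcal A$ is the row $\ell_f\in D^{1\times N}$ with entries $\sum_\alpha\pi(\partial f/\partial\phi^A_\alpha)\partial^\alpha$, and $\ell_{\partial_\mu f}=\partial_\mu\ell_f$. The rows $\ell_{E_A}$ form a matrix $H$ with $H^*=H$, where $*$ is the transposed formal adjoint. Anticommuting fields that vanish on the background add a separate block with $H^*=-H$. Theorems 1 and 2 use only $H^*=\pm H$, and so they apply to each block.

The ring $D_\Sigma=K[\partial_1,\dots,\partial_{n-1}]$ of spatial operators is a Noetherian domain. It therefore has a skew field of fractions $F$, and finitely many fractions have a common denominator on either side.\cite{MR} We write $\rk$ for the rank of a matrix over $F$. It is the largest number of rows, or of columns, that obey no linear relation with spatial operators as coefficients. If $p$ constraints have a complete finite tower of $k,k_1,\dots$ spatial reducibility relations, their rank is $p-k+k_1-\cdots$, because passing to fractions preserves exact sequences. Thus $\rk$ extends the rule of Ref.~\onlinecite{DM} and does not require the tower.

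Finally, let $R=F[\partial_0]$, which is $D$ with the nonzero spatial operators inverted, and let $Q$ be its skew field of fractions. The {\it degree} of an element of $R$, or of a row or column, is its order in $\partial_0$. The adjoint extends to $R$ and preserves degrees. Rows are multiplied by scalars on the left and columns on the right. Unless indicated otherwise, $\dim$ is taken over $F$. For a module $\mathcal M$ of rows or columns, $\mathcal M_{<k}$ denotes its elements of degree less than $k$.

\subsection{The Lagrangian parameters}\label{IIB}

The consequences of the linearized equations, the gauge generators, and the gauge-invariant linear expressions form the modules
\begin{equation}
U=R^{1\times N}H,\qquad \mathcal G=\{v\in R^{N\times1}:Hv=0\},\qquad
\bar U=\{u\in R^{1\times N}:u\,\mathcal G=0\}.
\end{equation}
Let $g$ be the rank of $\mathcal G$ over $R$. By linear algebra over $Q$, we have $\bar U=Q^{1\times N}H\cap R^{1\times N}$, both $U$ and $\bar U$ have rank $r=N-g$, and $\mathcal G$ is the annihilator of $\bar U$. We define
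\begin{equation}\label{params}
l=\dim U_{<s},\qquad e=\min\sum_{i=1}^g(1+\deg G_i),\qquad d=\dim\bar U/U .
\end{equation}
The minimum runs over all sets of $g$ independent elements $G_i\in\mathcal G$. Clearing denominators, we may take them to be local. {\it They are not required to generate all local gauge transformations}, and this is our correction to $e$. The number $l$ counts the independent constraints on the initial data $\phi,\dots,\partial_0^{s-1}\phi$, and $d$ counts the independent gauge-invariant data.

\stmt{Lemma 1}{Every module $\mathcal M$ of rows or columns over $R$ has a reduced basis $\{w_i\}$, that is, a basis whose leading coefficients are independent over $F$. One has
\begin{equation}\label{dimM}
\dim\mathcal M_{<k}=\sum_i\max(k-\deg w_i,0),
\end{equation}
and $\delta(\mathcal M):=\sum_i\deg w_i$ is the least sum of degrees of a maximal independent subset. Moreover,
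\begin{equation}\label{dual}
\delta(\bar U)=\delta(\mathcal G)=e-g .
\end{equation}}

{\it Proof}. The coefficients of $\partial_0^j$ in the elements of $\mathcal M_{<j+1}$ form a subspace $\Lambda_j\subset F^N$, and $\Lambda_j\subset\Lambda_{j+1}$. Choose a basis of $\bigcup_j\Lambda_j$ adapted to this chain, and lift each vector to an element $w_i$ of least degree. The degree of any nonzero element of $\mathcal M$ can be lowered by subtracting a combination of the $w_i$, so they generate $\mathcal M$. The independence of their leading coefficients gives
\begin{equation}\label{pred}
\deg\sum_ia_iw_i=\max_i(\deg a_i+\deg w_i).
\end{equation}
Hence they form a basis and (\ref{dimM}) holds. Any maximal independent set $\{u_i\}$ gives $\dim\mathcal M_{<k}\ge\sum_i(k-\deg u_i)$, which proves minimality. In particular $\delta(\mathcal G)=e-g$.

Let $\{G_i\}$ be a reduced basis of $\mathcal G$. On rows of degree less than $k$, the map $u\mapsto(uG_i)$ has kernel $\bar U_{<k}$ and takes values in a space of dimension $kg+\delta(\mathcal G)$. For large $k$ this gives $kN-[kr-\delta(\bar U)]\le kg+\delta(\mathcal G)$, that is, $\delta(\bar U)\le\delta(\mathcal G)$. Exchanging the roles of $\bar U$ and $\mathcal G$ gives the opposite inequality.\fin

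Since $U_{<k}=U\cap\bar U_{<k}$, Eq.~(\ref{dimM}) also shows that
\begin{equation}\label{ddelta}
d=\delta(U)-\delta(\bar U).
\end{equation}

\subsection{Counting of the physical degrees of freedom}\label{IIC}

{\it Symplectic structure}. Write $H=\sum_{j=0}^s(-\partial_0)^jh_j$ with spatial operators $h_j$, and put
\begin{equation}\label{Om}
H_{[i]}=\sum_{j>i}(-\partial_0)^{j-i-1}h_j=:\sum_{j<s}\Omega_{ij}\partial_0^j,\qquad
\Omega(\psi,\chi)=\sum_{i<s}\int\d^{n-1}x\;\partial_0^i\psi\cdot H_{[i]}\chi .
\end{equation}
The time derivative of this sum telescopes to $\int\d^{n-1}x\,(H^*\psi\cdot\chi-\psi\cdot H\chi)$. Thus $\Omega$ is, up to an overall sign, the usual symplectic structure on a surface of constant $x^0$.\cite{Wald} For a first-order Lagrangian with quadratic part $\frac12\dot\psi\cdot W\dot\psi+\dot\psi\cdot Y\psi+\frac12\psi\cdot Z\psi$, one finds $H_{[1]}=-W$ and $H_{[0]}=W\partial_0+Y-Y^*$. This is minus the two-form of Ref.~\onlinecite{DM}.

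The tangent space to the constraint surface is
\begin{equation}
V=\Big\{(v_0,\dots,v_{s-1})\in F^{sN}:\ \sum_ju_jv_j=0\ \text{ for all }\sum_ju_j\partial_0^j\in U_{<s}\Big\}.
\end{equation}
After clearing denominators, $v\in V$ is a variation $\delta(\partial_0^j\phi)=v_jM$ that depends on a test function $M$ and preserves the constraints. On two such variations (\ref{Om}) equals $\int\d^{n-1}x\,M\,\Omega(v,w)M'$, where $\Omega(v,w)=\sum v_i^*\Omega_{ij}w_j\in F$. We define $\Rank\iota^*\Omega$ as the rank over $F$ of the matrix of this form in a basis of $V$.

{\it Jacobians}. Let $S_k$ be the matrix of $w\mapsto wH$ on rows of degree less than $k$. It is the Jacobian of $E,\dots,\partial_0^{k-1}E$ with respect to $\phi,\dots,\partial_0^{k+s-1}\phi$. Let $T_k$ be obtained by deleting the columns of the initial data $\phi,\dots,\partial_0^{s-1}\phi$.

\stmt{Theorem 1}{On every background and for every integer $k\ge s(N-1)/2$,
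\begin{equation}\label{main}
\Rank\iota^*\Omega=d=sN-l-(s-1)g-e=\rk T_{2k+s}-2\rk S_k .
\end{equation}}

For $s=2$ this gives (\ref{old}) with the definitions (\ref{params}), and the choice $k=N-1$ gives (\ref{main2}).

{\it Proof of the first equality}. The formal series $X=\sum_{j\le j_0}a_j\partial_0^j$ with $a_j\in F$ form a skew field $\hat R\supset Q$, to which $*$ extends. Let $X_+$ be the part with $j\ge0$, and let $\res X=a_{-1}$. For a column $w=\sum_{j\ge0}\partial_0^{-j-1}w_j$ and a row $u=\sum u_j\partial_0^j\in R^{1\times N}$, we have $\res(uw)=\sum u_jw_j$. Such columns are therefore exactly the $F$-linear functionals on $R^{1\times N}$. Call $w$ a {\it solution} if it annihilates $U$, or equivalently if $Hw$ has no negative powers. The first $s$ coefficients of a solution lie in $V$. Every element of $V$ arises in this way, since a functional on $R^{1\times N}_{<s}/U_{<s}$ extends to $R^{1\times N}/U$.

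If $v$ is a solution, then $v^*H=\pm(Hv)^*$ has no negative powers. Since $v^*=\sum v_i^*(-\partial_0)^{-i-1}$, for two solutions we obtain
\begin{equation}\label{resform}
v^*H=(v^*H)_+=\sum_iv_i^*H_{[i]},\qquad \Omega(v,w)=\res(v^*Hw).
\end{equation}
The row $v^*H$ annihilates $\mathcal G$, so it lies in $\bar U$. Every class of $\bar U/U$ is obtained: if $u=yH\in\bar U$ with $y\in Q^{1\times N}$, then $v=(y-y_+)^*$ satisfies $v^*H=u-y_+H$ and is a solution.

Choose a basis $\bar u_1,\dots,\bar u_d$ of $\bar U/U$ and write $v^*H\equiv\sum c_i(v)\bar u_i$ modulo $U$. Then $\Omega(v,w)=\sum_{i=1}^dc_i(v)\res(\bar u_iw)$. We have just seen that $(c_i(v))$ takes all values in $F^d$. So does $(\res(\bar u_iw))$, because functionals on $\bar U/U$ extend to $R^{1\times N}/U$. Hence the rank is $d$.

{\it Proof of the second equality}. The module $U$ is generated in degrees at most $s$. By (\ref{pred}), the elements of a reduced basis of $U$ also have degrees at most $s$, and (\ref{dimM}) gives $l=sr-\delta(U)$. Equations (\ref{dual}) and (\ref{ddelta}) then yield
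\begin{equation}\label{dr}
d=sr-l-(e-g),\qquad r=N-g .
\end{equation}

{\it Proof of the third equality}. The kernel of $S_k$ is $(\mathcal G_{<k})^*$, so
\begin{equation}\label{rkS}
\rk S_k=kN-\dim\mathcal G_{<k}=kr+e-g\qquad(k\ge e-g).
\end{equation}
Its image lies in $U_{<k+s}$, which has dimension $kr+l$. Thus $e-g\le l$, and $d\ge0$ gives $e-g\le sr/2$. Either $r\le N-1$ or $e=g=0$, so (\ref{rkS}) holds for all $k\ge s(N-1)/2$.

Let $\mathcal C_k\subset U_{<s}$ consist of the rows $wH$ of degree less than $s$ with $\deg w<k$. Then $\rk T_k=\rk S_k-\dim\mathcal C_k$. A row of degree at most $k$ can be written as $w=w_0+\partial_0w'$, with $w_0\in F^{1\times N}$ and $\deg w'<k$. If $\deg wH<s$, then $\partial_0w'H=wH-w_0H$ has degree at most $s$, and so $w'H\in\mathcal C_k$. Therefore
\begin{equation}
\mathcal C_{k+1}=(F^{1\times N}H+\partial_0\mathcal C_k)\cap R^{1\times N}_{<s}.
\end{equation}
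Each term of the increasing chain $\mathcal C_k$ determines the next, and the union is $U_{<s}$. The chain thus grows strictly until it reaches $U_{<s}$, which takes at most $l\le sN\le2k+s$ steps. Hence $\rk T_{2k+s}=(2k+s)r+e-g-l$. Subtracting twice (\ref{rkS}) gives (\ref{dr}).\fin

{\it Relation with the other formulas of Ref.~\onlinecite{DM}}. Consider a first-order bosonic Lagrangian. Let $C$ be the dimension of the space of constraints that annihilate $\ker\Omega$. The image of $V$ in $F^{2N}/\ker\Omega$ has codimension $C$, and its null vectors are the null associated vector fields of Ref.~\onlinecite{DM}. If $B$ is their number plus $\dim\ker\Omega$, then $\Rank\iota^*\Omega=2N-B-C$. The geometric formula of that work is thus correct when $B$ and $C$ are read as dimensions over $F$.

The Hamiltonian parameters are also recovered. An element of $V$ is annihilated by the linearized Legendre map $(v_0,v_1)\mapsto(v_0,Wv_1+Yv_0)$ when $v_0=0$ and $Wv_1=0$. By (\ref{resform}), a solution extending it obeys $Hv=0$, so it is a combination over $\hat R$ of a reduced basis $\{G_i\}$ of $\mathcal G$. Then $v_1$ lies in the span of the leading coefficients of the $G_i$. The solutions $G_i\partial_0^{-2-\deg G_i}$ show that this whole span occurs. The Legendre image of $V$ therefore has codimension $l+g$, and the canonical two-form has $2N-l-g-d=e$ null directions on it. There are thus $N_1=e$ first-class and $N_2=l+g-e$ second-class constraints, with $e$ as in (\ref{params}).

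\subsection{Reduction to ordinary matrices}\label{IID}

Formula (\ref{main}) can be evaluated without any computation in $F$. For a matrix $A$ of spatial operators, let $A^{[j]}$ be the matrix over $K$ of $w\mapsto wA$ on rows of spatial operators of order at most $j$. For $A=S_k$ or $T_k$, this is the ordinary Jacobian of the equations differentiated up to $j$ times in space, with all derivatives of the fields treated as independent variables. Put $\beta_j=\binom{j+n-1}{n-1}$.

\stmt{Theorem 2}{If $A$ has $p$ rows and entries of order at most $\sigma$, then
\begin{equation}\label{floor}
\rk A=\left\lfloor\frac{\operatorname{rank}_KA^{[j]}}{\beta_j}\right\rfloor\qquad\text{for all } j\ge(n-1)\sigma(p+1).
\end{equation}}

{\it Proof}. Let $\rho=\rk A$. The spatial derivatives of $\rho$ independent rows are independent over $K$, so $\operatorname{rank}_KA^{[j]}\ge\rho\beta_j$. Next choose $\rho$ columns that span all columns over $F$. The row $wA$ is determined by its entries in these columns, so $\operatorname{rank}_KA^{[j]}\le\rho\beta_{j+\sigma}$. Finally,
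\begin{equation}
\frac{\beta_j}{\beta_{j+\sigma}}=\prod_{i=1}^{n-1}\Big(1-\frac{\sigma}{j+\sigma+i}\Big)\ge1-\frac{(n-1)\sigma}{j+1}>\frac{\rho}{\rho+1},
\end{equation}
which gives $\rho\beta_{j+\sigma}<(\rho+1)\beta_j$.\fin

In (\ref{main2}) we have $\sigma\le2$ and $p\le2N^2$. It is therefore enough to differentiate the equations $2N-1$ times in time and $2(n-1)(2N^2+1)$ times in space. On an analytic solution, the ranks over $K$ are those of numerical matrices at a generic point.

No polynomial bound of this kind is possible for a method that needs a complete set of gauge generators. Indeed, there are $O(n)$ homogeneous polynomials $p_i$ of bounded degree in $n$ variables whose syzygies require a generator of degree doubly exponential in $n$.\cite{Bayer} The gauge generators of $\mathcal L=\sum_i\lambda^ip_i(\partial)\phi$ are the adjoints of these syzygies.

\subsection{The nonlinear constraint surface}\label{IIE}

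So far the constraints have been those of the linearized equations. A nonlinear theory may have others, since $f^2=0$ implies $f=0$ while its linearization is trivial. In this subsection the theory is bosonic and {\it algebraic}. By this we mean that $\mathcal A$ is obtained from the polynomials by adjoining finitely many inverses and roots of invertible elements, such as the inverse and the square root of the determinant of a metric.

The Lagrangian constraints of a branch $\mathfrak p$ are all the elements of $\mathfrak p$ with fewer than $s$ time derivatives. Let $V_{\mathfrak p}\subset F^{sN}$ be the annihilator of their linearizations at the generic point, and let $d_{\mathfrak p}$ be the rank of $\Omega$ on $V_{\mathfrak p}$. The nonlinear theory has $d_{\mathfrak p}/2$ degrees of freedom on this branch.

We say that $\mathfrak p$ has {\it no ineffective constraints} if for each $f\in\mathfrak p$ there is $h\notin\mathfrak p$ with $hf\in I$. A {\it Noether identity} is a row $\Gamma$ of differential operators with coefficients in $\mathcal A$ such that $\Gamma^AE_A=0$ off shell. Its linearization gives $\pi(\Gamma)H=0$. A background has {\it no accidental gauge symmetry} if the rows $\pi(\Gamma)$ generate $\mathcal G^*$ over $R$.

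\stmt{Lemma 2}{On a background with no accidental gauge symmetry, $\ell_f\in U$ whenever a power of $f$ lies in $I$.}

The proof is given in Appendix~\ref{appB}.

\stmt{Theorem 3}{Let $d$ be given by (\ref{main}) at the generic point of a branch $\mathfrak p$. Then $d_{\mathfrak p}\le d$. If $\mathfrak p$ has no ineffective constraints, or its generic point has no accidental gauge symmetry, then $V_{\mathfrak p}=V$ and $d_{\mathfrak p}=d$.}

{\it Proof}. Let $u\in U_{<s}$. After clearing a denominator, $u$ is a $K$-linear combination of rows $\ell_f$ with $f\in I$. Regard it as a linear form in the variations of finitely many coordinates $z_i$, each with fewer than $s$ time derivatives. Suppose that a vector $(\zeta_i)$ over $K$ annihilates the differentials of all polynomial relations over $\mathbb R(x)$ among the $\pi(z_i)$. In characteristic zero, $\pi(z_i)\mapsto\zeta_i$ then extends to a derivation of $K$ over $\mathbb R(x)$.\cite{Lang} Applying this derivation to the equations $\pi(f)=0$, we find $u(\zeta)=0$. Thus $u$ is a combination of linearized Lagrangian constraints of $\mathfrak p$. This proves $V_{\mathfrak p}\subset V$, and so $d_{\mathfrak p}\le d$.

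Conversely, let $f\in\mathfrak p$. Since $\mathfrak p$ is minimal, there is $h\notin\mathfrak p$ such that a power of $hf$ lies in $I$. Under the first hypothesis we can take $hf\in I$, and under the second we use Lemma 2. In both cases $\ell_{hf}=\pi(h)\ell_f$ lies in $U$, and $\pi(h)\neq0$. Hence $V\subset V_{\mathfrak p}$.\fin

In practice one often knows a single solution rather than a branch. We say that $\mathfrak p$ passes through a background $\pi_0$ if $\pi_0(\mathfrak p)=0$; there is always such a branch.

\stmt{Theorem 4}{Let $\pi_0$ be a background with parameters $g_0$, $e_0$, and $d_0$. Suppose that there are $g_0$ Noether identities $\Gamma_i$, of off-shell time orders $\epsilon_i$, such that the $\pi_0(\Gamma_i)$ are independent over $R$ and $\sum_i(1+\epsilon_i)=e_0$. Then the generic point of every branch $\mathfrak p$ through $\pi_0$ has no accidental gauge symmetry, has $g=g_0$ and $e=e_0$, and satisfies $d_{\mathfrak p}\ge d_0$.}

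{\it Proof}. An ordinary minor that is nonzero at $\pi_0$ is nonzero at the generic point of $\mathfrak p$. By Theorem 2, the rank of a matrix of spatial operators with coefficients in $\mathcal A$ is therefore at least as large at $\mathfrak p$ as at $\pi_0$. Take $k$ large. Applied to the rows $\partial_0^j\Gamma_i$ with $j<k-\epsilon_i$, this shows that they remain independent at $\mathfrak p$, so $\dim\mathcal G_{<k}\ge\sum_i(k-\epsilon_i)$ there. Applied to $S_k$, it gives $\dim\mathcal G_{<k}\le kg_0-(e_0-g_0)$, which is the same number. These rows thus span $(\mathcal G_{<k})^*$, which proves the first two assertions. Now $\rk S_k$ is the same at both backgrounds, while $\rk T_{2k+s}$ cannot be smaller at $\mathfrak p$. Theorems 1 and 3 give $d_{\mathfrak p}\ge d_0$.\fin

For example, consider a generally covariant algebraic theory of a metric and tensor fields. The $n$ generators of diffeomorphisms have time order one, and their action on the metric shows that their leading coefficients are independent. If they generate all the gauge symmetries of the perturbations of one solution, then $g_0=n$, $e_0=2n$, and Theorem 4 applies. Every nonlinear branch through that solution then has at least as many degrees of freedom as the perturbations.

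\subsection{The covariant count}\label{IIF}

We now let $H$ be any $m\times N$ matrix over $D$, so the equations need not be Lagrangian. Subsection~\ref{IIB} remains valid with $U=R^{1\times m}H$. Let $\mathsf U$, $\mathsf G$, and $\bar{\mathsf U}$ be defined like $U$, $\mathcal G$, and $\bar U$, with $D$ in place of $R$. They do not depend on the choice of time, and they generate $U$, $\mathcal G$, and $\bar U$ over $R$.

For a module $\mathsf M$ of rows or columns over $D$, let $\mathsf M_k$ consist of its elements of total order at most $k$. The principal symbols form a graded module $\gr\mathsf M$ over $K[\xi_0,\dots,\xi_{n-1}]$. If its rank is $\rho$, its Hilbert polynomial gives
\begin{equation}\label{Delta}
\dim_K\mathsf M_k=\rho\binom{k+n}{n}-\Delta(\mathsf M)\,\beta_k+o(\beta_k),
\end{equation}
and this defines the integer $\Delta(\mathsf M)$.

The Taylor coefficients of order at most $k$ of a formal solution of $H\psi=0$ are restricted exactly by $\mathsf U_k$. Those of a gauge variation are restricted exactly by $\bar{\mathsf U}_k$. Einstein's count of Cauchy data, normalized as in Refs.~\onlinecite{KLS,LP}, is therefore
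\begin{equation}\label{Ein}
\mathcal N=\lim_{k\to\infty}\frac{\dim_K\bar{\mathsf U}_k/\mathsf U_k}{\beta_k}=\Delta(\mathsf U)-\Delta(\bar{\mathsf U}).
\end{equation}
For nonlinear algebraic equations we take the generic point of a branch with no ineffective constraints. The codimension of $\mathsf U_k$ is then the dimension of the variety of $k$-jets of solutions at a generic $x$,\cite{Johnson} and (\ref{Ein}) is Einstein's count for the nonlinear system.

A {\it strict resolution} of $\mathsf M$ is a finite exact sequence $0\to L_p\to\dots\to L_0\to\mathsf M\to0$ of finitely generated free modules, with an order assigned to each generator, that restricts to an exact sequence on the elements of order at most $k$, for every $k$. One is obtained by lifting a graded free resolution of $\gr\mathsf M$.\cite{MR} For $\mathsf U$ it lists the equations of an involutive closure, their identities, the identities among these, and so on. For $\mathsf G$ it lists the gauge generators and their reducibility relations. Let $t^{(j)}$ and $r^{(j)}$ be the sums of the orders of the generators of $L_j$ in these two cases. The KLS formula is
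\begin{equation}\label{KLSf}
\mathcal N=\sum_{j\ge0}(-1)^j\big(t^{(j)}-r^{(j)}\big).
\end{equation}

We say that a property holds for a {\it generic time} if it holds for the time $x^0+c_ax^a$ whenever $c\in\mathbb R^{n-1}$ lies outside some proper algebraic subset. The following lemma is proved in Appendix~\ref{appB}.

\stmt{Lemma 3}{If $\mathcal M$ is the module generated by $\mathsf M$ over $R$, then $\Delta(\mathsf M)=\delta(\mathcal M)$ for a generic time.}

\stmt{Theorem 5}{For every matrix $H$ over $D$: (i) $d\le\mathcal N$, with equality for a generic time; (ii) formula (\ref{KLSf}) holds for any strict resolutions of $\mathsf U$ and $\mathsf G$; (iii) $H$ and $H^*$ have the same $d$ and the same $\mathcal N$.}

{\it Proof}. (i) Represent a basis of $\bar U/U$ by elements of some $\bar{\mathsf U}_{k_0}$. Their spatial derivatives give $\dim_K\bar{\mathsf U}_k/\mathsf U_k\ge d\,\beta_{k-k_0}$, and so $d\le\mathcal N$. For a generic time, Lemma 3 identifies (\ref{Ein}) with (\ref{ddelta}).

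(ii) For a generic time, Lemmas 1 and 3 give $\Delta(\bar{\mathsf U})=\delta(\bar U)=\delta(\mathcal G)=\Delta(\mathsf G)$. Thus $\mathcal N=\Delta(\mathsf U)-\Delta(\mathsf G)$. A free generator of order $a$ contributes $\binom{k-a+n}{n}=\binom{k+n}{n}-a\beta_k+o(\beta_k)$ to the dimension in order at most $k$. Taking alternating sums along the resolutions, we get $\Delta(\mathsf U)=\sum(-1)^jt^{(j)}$ and $\Delta(\mathsf G)=\sum(-1)^jr^{(j)}$.

(iii) Repeat the argument following (\ref{resform}), with $v$ a solution for $H^*$ and $w$ a solution for $H$. It shows that the pairing $\res(v^*Hw)$ has rank $d(H)$. Since $\res(w^*H^*v)=-[\res(v^*Hw)]^*$, its rank is also $d(H^*)$. Part (i) gives the statement for $\mathcal N$.\fin

For a Lagrangian theory, Theorems 1 and 2 with a generic time therefore compute $\mathcal N$ without completion to involution.

Strictness is the precise sense in which the equations must be involutive. The simplified condition used in Ref.~\onlinecite{KLS}, that the system contain all its consequences up to its own order, does not suffice. The system $\partial_1^2\phi=0$, $\partial_2^2\phi+\partial_3\chi=0$ satisfies it and has no identities or gauge symmetries, which would give $\mathcal N=4$. A strict resolution adds the equation $\partial_1^2\partial_3\chi=0$ and one identity of order four, so that $\mathcal N=2+2+3-4=3$.

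\section{Examples}\label{sec3}

We first show that the correction to $e$ is necessary. We then apply (\ref{main}) to a nonlinear gauge theory, a model with variable coefficients, and a fermionic system.

\subsection{A Lorentz-invariant counterexample}\label{exA}

In Minkowski spacetime with $n\ge2$, take two vector fields and a scalar, so that $N=2n+1$, with
\begin{equation}
\mathcal L=\tfrac12P_\mu P^\mu+\tfrac12P^2,\qquad P_\mu=B_\mu-\partial_\mu\chi,\qquad P=\chi-\partial_\mu A^\mu .
\end{equation}

{\it Lagrangian constraints}. The Euler--Lagrange expressions are $P^\mu$, $\partial_\mu P^\mu+P$, and $\partial_\mu P$. Hence $U$ has the reduced basis $P_a$, $P_0$, $P$, of degrees $0$, $1$, $1$. There are $l=2n$ constraints $P_\mu$, $P$, and $\dot P_a$. They are irreducible, since they can be solved for $B_\mu$, $\dot A^0$, and $\dot B_a$.

{\it Gauge transformations}. A complete and irreducible set is
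\begin{equation}\label{gauge}
\delta A^\mu=\varepsilon^\mu,\qquad\delta\chi=\partial_\nu\varepsilon^\nu,\qquad\delta B_\mu=\partial_\mu\partial_\nu\varepsilon^\nu ,
\end{equation}
so $g=n$. Every solution is pure gauge, with $\varepsilon^\mu=A^\mu$.

{\it Degree of freedom count}. The transformations (\ref{gauge}) contain $\varepsilon^0,\dot\varepsilon^0,\ddot\varepsilon^0,\varepsilon^a$, and $\dot\varepsilon^a$. The definition of Refs.~\onlinecite{DM,Errasti} gives $e=2n+1$, and the right-hand side of (\ref{old}) becomes
\begin{equation}
2n+1-\tfrac12(2n+n+2n+1)=-\tfrac12(n-1)<0 .
\end{equation}
On the other hand, modulo $U$ every row involves only $A^\mu$, and so $\bar U=U$. Equation (\ref{dual}) gives $e=g+\delta(U)=n+2$, which yields the correct count, zero.

No other complete irreducible set repairs the old definition. Any gauge generator has the form (\ref{gauge}) with the $\varepsilon^\mu$ replaced by operators in $D$. It has degree zero only if $\varepsilon^0=0$, the $\varepsilon^a$ are spatial, and $\partial_a\varepsilon^a=0$. At most $n-2$ such generators are independent. It has degree at most one only if $\partial_\nu\varepsilon^\nu\in D_\Sigma$. Let $\mathcal J=\sum_a\partial_aD$, so that $D/\mathcal J=\bigoplus_j\partial_0^jK$. The last condition gives $\partial_0\varepsilon^0\in K+\mathcal J$, and hence $\varepsilon^0\in\mathcal J$. Since $\mathcal J$ is a proper right ideal, such generators cannot produce $\varepsilon^0=1$. Among $n$ independent generators that form a complete set, at least two therefore have positive degree, and at least one has degree two or more. The old definition then gives $e\ge n+3$, and a negative count.

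\subsection{Yang--Mills theory}

Let the gauge algebra be $\mathfrak g$ and take any background. The equations $E^a$ can be solved for $\ddot A_a$. The rows $\partial_0^iE^a$ with $i<k$ are therefore independent, even after the columns of the initial data are deleted. The Gauss law $E^0$ involves only initial data and has rank $\dim\mathfrak g$. The identity $\mathcal D_\mu E^\mu=0$ expresses its time derivatives through the rows already listed. Thus, for $k\ge1$,
\begin{equation}
\rk T_k=(n-1)k\dim\mathfrak g,\qquad\rk S_k=[(n-1)k+1]\dim\mathfrak g ,
\end{equation}
and (\ref{main}) gives the expected $(n-2)\dim\mathfrak g$ degrees of freedom. From (\ref{rkS}) we read $g=\dim\mathfrak g$ and $e=2\dim\mathfrak g$. Theorems 3 and 4 then show that this is also the nonlinear count.

\subsection{A model with variable coefficients}\label{exC}

In four dimensions, let $\nabla=(\partial_1,\partial_2+x^1,\partial_3)$ and
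\begin{equation}
\mathcal L=\tfrac12\dot\phi_a\dot\phi_a+\lambda_aJ^a,\qquad J^a=\epsilon^{abc}\nabla_b\phi_c .
\end{equation}
Since $\nabla_aJ^a=\phi_3$, the module $U$ contains $\phi_3$. From $J^1$ and $J^2$ it then contains $\partial_3\phi_2$ and $\partial_3\phi_1$. The operator $\epsilon^{abc}\nabla_b$ thus has rank three, and so does its adjoint. It follows that $U$ contains all the $\phi_a$ and $\lambda_a$, and $d=0$.

If $x^1$ is frozen to any constant, the operator has rank two. The mode $\phi_a=\nabla_a\psi$ with $\ddot\psi=0$ then survives, and $d=2$. The count with constant coefficients is wrong at every point.

\subsection{The superparticle}

The Brink--Schwarz superparticle\cite{BS} in ten dimensions has $16$ anticommuting variables $\theta$, and its covariant $\kappa$-symmetry is infinitely reducible. Both features lie outside the treatment of Ref.~\onlinecite{DM}. On a background with $\theta=0$ and constant null momentum $p\neq0$, the fermionic block of $H$ is proportional to $(p\cdot\gamma)\partial_0$, where $p\cdot\gamma$ has rank eight. With $s=1$ we have $\rk S_k=\rk T_k=8k$. Equation (\ref{main}) gives $d=8(2k+1)-16k=8$, the number of fermionic phase-space variables in the light-cone gauge.

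\section{Concluding remarks}\label{sec4}

We have turned the geometric Lagrangian count into an exact formula and related it to the Hamiltonian and covariant counts. Some comments on its scope are in order.

(a) Formula (\ref{main}) needs only the Lagrangian and a background. It does not find the branches of a nonlinear theory, which remains a problem of differential elimination. On a branch that satisfies neither hypothesis of Theorem 3, it gives an upper bound.

(b) The count is local and algebraic. It refers to functions of $n-1$ variables and ignores boundary and zero modes. It says nothing about well-posedness or stability.

(c) No assumption on reducibility is made, but the number of fields must be finite. Fermions are covered on bosonic backgrounds. We have not extended Theorems 3 and 4 to them.

(d) A complete irreducible set of gauge transformations gives the right $e$ exactly when its leading coefficients in $\partial_0$ are independent over $F$. This is the case for Yang--Mills transformations and for diffeomorphisms of a metric. Otherwise $e$ can be read from (\ref{rkS}).

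\appendix
\section{TOY MODELS}\label{appA}

Consider first $L=p\dot q-\lambda p^2$. Its only branch is $p=\dot q=0$, on which $\Omega$ vanishes, so $d_{\mathfrak p}=0$. On every background the linearized equations are $\delta\dot p=0$ and $\delta\dot q=2\lambda\,\delta p$, with $\delta\lambda$ arbitrary. Hence $g=e=1$ and $d=2$, and the inequality of Theorem 3 is strict. The Noether identity $\dot E_\lambda-2pE_q=0$ remains nonzero on every background, but it has $1+\epsilon=2\neq e$. The condition on the time orders in Theorem 4 therefore cannot be dropped. An overcount by linearization has been reported in electric Carroll gravity.\cite{Carroll}

Perturbation theory can overcount even when there are no ineffective constraints. Take $L=\frac12p^2+\frac12\dot q_3^2$, where now $p:=\dot q_1-q_2q_3$. The equations are $\dot p=0$, $q_3p=0$, and $\ddot q_3=-q_2p$. There are two branches, $p=\ddot q_3=0$ and $q_2=q_3=\ddot q_1=0$. Neither has ineffective constraints, as one sees by inverting $q_3$ and $p$, respectively. The two-form $\d p\wedge\d q_1+\d\dot q_3\wedge\d q_3$ has rank two on each. Both pass through the zero solution, whose quadratic Lagrangian $\frac12(\dot q_1^2+\dot q_3^2)$ has $d_0=4$.

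\section{PROOFS OF LEMMAS 2 AND 3}\label{appB}

{\it Proof of Lemma 2}. We extend a linear wave of high frequency to a formal nonlinear solution, in the spirit of Refs.~\onlinecite{Choquet,Rosly}. Let $\kappa_a$ and $\lambda$ be constant indeterminates, and let $\mathbb K=K(\kappa)((\lambda^{-1}))$. Extend the derivations to the domain $\mathbb K[[\tau,z]]$ by
\begin{equation}
\partial_0\tau=1,\qquad\partial_a\tau=0,\qquad\partial_0z=0,\qquad\partial_az=\lambda\kappa_az .
\end{equation}
Let $m\ge1$. A nonzero spatial operator of order $q$ and principal symbol $\sigma$ acts on $\mathbb Kz^m$ as $\lambda^q[m^q\sigma(\kappa)+O(\lambda^{-1})]$, which is inverted by a geometric series. Thus $\mathbb Kz^m$ is a vector space over $F$, and $\mathcal B_m=\mathbb K[[\tau]]z^m$ is a module over $R$.

For $\psi\in\mathcal B_m^N$, the values $(\partial_0^j\psi)|_{\tau=0}$ are related to the coefficients of $\tau^j$ by an invertible triangular system. Hence every $F$-linear map $R^{1\times N}\to\mathbb Kz^m$ has the form $u\mapsto(u\psi)|_{\tau=0}$ for a unique $\psi$. This has two consequences.

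(i) If $\ell_f\notin U$, there is $\psi_1\in\mathcal B_1^N$ with $H\psi_1=0$ and $\ell_f\psi_1\neq0$. It corresponds to a linear map that vanishes on $U$ and not on $\ell_f$.

(ii) If $y\in\mathcal B_m^N$ is annihilated by $\mathcal G^*$, then $y=H\psi$ for some $\psi\in\mathcal B_m^N$. Indeed, $wH\mapsto(wy)|_{\tau=0}$ is well defined on $U$. Extending it to $R^{1\times N}$ gives $\psi$ with $[w(H\psi-y)]|_{\tau=0}=0$ for all $w$.

For a column $\psi$ divisible by $z$, let $\pi_\psi(f)$ be the formal Taylor series of $f$ about $\pi$ with increments $\partial^\alpha\psi^A$. By the product and chain rules, $\pi_\psi:\mathcal A\to\mathbb K[[\tau,z]]$ is a homomorphism that commutes with the $\partial_\mu$.

Assume that $\ell_f\notin U$ and take $\psi_1$ from (i). Suppose that $\psi=\psi_1+\dots+\psi_{m-1}$, with $\psi_i\in\mathcal B_i^N$, satisfies $\pi_\psi(E)=y+O(z^{m+1})$ with $y\in\mathcal B_m^N$. This is true for $m=2$. Applying $\pi_\psi$ to a Noether identity and taking the order $z^m$, we get $\pi(\Gamma)y=0$. There is no accidental gauge symmetry, so $\mathcal G^*y=0$. By (ii) there is $\psi_m$ with $H\psi_m=-y$, and the induction continues.

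In the limit $\pi_\psi(I)=0$, while $\pi_\psi(f)\neq0$ because its term linear in $z$ is $\ell_f\psi_1$. Since $\mathbb K[[\tau,z]]$ is a domain, no power of $f$ lies in $I$.\fin

{\it Proof of Lemma 3}. Taking adjoints if necessary, we may assume that $\mathsf M$ consists of rows. Let $\rho$ be the rank of $\gr\mathsf M$. Choose $\rho$ components such that the projection $\proj$ onto them is injective on $\gr\mathsf M$. Then $\proj$ preserves the total order of every element of $\mathsf M$. With the quotient filtration, $X=D^{1\times\rho}/\proj\mathsf M$ therefore satisfies
\begin{equation}\label{dimX}
\dim_KX_k=\Delta(\mathsf M)\beta_k+o(\beta_k).
\end{equation}
Since $\proj\gr\mathsf M$ has full rank, a nonzero homogeneous polynomial $p(\xi)$, say of degree $q$, annihilates $\gr X$. The condition $p(1,c)\neq0$ holds for a generic time. In coordinates adapted to such a time, the coefficient of $\xi_0^q$ in $p$ is nonzero.

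It follows that $\gr X$ is finitely generated over $K[\xi_1,\dots,\xi_{n-1}]$. We now use Johnson's theorem:\cite{Johnson} a filtered $D_\Sigma$-module with finitely generated associated graded module has $\dim_KX_k=(\dim F\otimes_{D_\Sigma}X)\beta_k+o(\beta_k)$. Here $F\otimes_{D_\Sigma}X=R^{1\times\rho}/\proj\mathcal M$. This space is finite dimensional, so $\proj\mathcal M$ has rank $\rho$, and by (\ref{dimM}) the dimension is $\delta(\proj\mathcal M)$. Comparison with (\ref{dimX}) gives $\Delta(\mathsf M)=\delta(\proj\mathcal M)$.

It remains to show that $\proj$ preserves degrees on $\mathcal M$. It is injective there, so $\mathcal M$ has rank $\rho$ and, by Lemma 1, its leading coefficients span a space of dimension $\rho$. Choose $w_i\in\mathsf M$ of total order $q$ such that the principal symbol of $\proj w_i$ is $p$ times the $i$th unit vector. Each $w_i$ has degree $q$, and its leading coefficient projects to a nonzero multiple of that unit vector. Hence $\proj$ is bijective on the space of leading coefficients of $\mathcal M$. It therefore preserves degrees, and $\delta(\proj\mathcal M)=\delta(\mathcal M)$.\fin

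\end{document}
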